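\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{\bf An Elementary Existence Proof for\\ Uniformly Self-Justified Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kubler and
Scheidegger that uniformly self-justified equilibria (USJE) exist. The two
requirements that a USJE imposes on forecasts can be written as one weak
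inequality per state. Each state then determines a compact set of candidate
equilibria, and a linear dependence argument shows that any finitely many of
these sets meet. The proof uses no optimality conditions for best
approximations and no sequence of approximating equilibria. Under the
original assumptions, it yields an equilibrium on the entire state space.
\end{abstract}

\section{Introduction}

Recursive rational expectations equilibria can fail to exist in dynamic
economies with heterogeneous agents (see, e.g., \citealp{KSch2002}).
\citet{KS2021} respond to this difficulty with the concept of a uniformly
self-justified equilibrium (USJE). Agents draw their forecasts from a
finite-dimensional class of functions, and these forecasts minimize the
largest error with respect to the temporary equilibria that they themselves
induce. The main theorem of that paper states that a USJE
exists.\footnote{All references to its statements and proofs are to the
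December 2021 preprint. A journal version appeared in 2023; we have not
consulted its text. We know of no other proof of the theorem.}

The original proof goes through convex analysis. On a finite grid, it
characterizes a best approximation by a subgradient condition, and it uses
Carath\'eodory's theorem to express that condition through the signs of the
errors at a bounded number of points. It then lets the grids become dense and
extracts a convergent subsequence. One limit argument carries the sign
condition over, and the sufficiency of that condition restores optimality. A
second limit argument bounds the errors at states that lie on none of the
grids.

This paper simplifies the argument in three ways. First, we never
characterize best approximations, so that subgradients, signs, and
Carath\'eodory's theorem drop out. All we need is that $D+2$ vectors in
$\Rea^{D+1}$ are linearly dependent. Second, we merge the optimality of the
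forecast and the bound on its error into a single inequality between
continuous functions, which makes both limit arguments unnecessary. Third, we
do not refine grids or approximate one state by others. By compactness, it is
enough to satisfy the inequality at finitely many states at a time, and these
states can serve as the grid.

Several ingredients are taken from earlier work. The insight that the number
of points supporting a forecast can be bounded independently of the grid, and
that this bound provides compactness, is due to \citet{KS2021}. Our
Lemma~\ref{lem} is a special case of the theorem of \citet{Helly1923}, and the
proof that we include is the one of \citet{Radon1921}. Results of this type
have long been used in uniform approximation; see \citet{RS1950},
\citet{KarlinShapley1950}, and the survey by \citet{DGK1963}. Intersections of
compact sets are also familiar from the existence proofs for Markov equilibria
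in \citet{DGMM1994} and \citet{KSch2003}. What we add is the formulation
\eqref{ineq} below, which allows these elementary tools to deliver the whole
theorem. The related concept with mean-squared errors, studied in
\citet{KS2025}, is not treated here.

Section~\ref{sec:model} recalls the economy and the assumptions, and proves
the theorem. Section~\ref{sec:concl} closes with a remark on nonlinear
forecasts.

\section{A dynamic Markovian economy}
\label{sec:model}

The model, the equilibrium concept, and both assumptions are those of
\citet[Section~2]{KS2021}.

\subsection{The abstract economy}

A state $s=(x,z)\in\bS=\bX\times\bZ$ consists of predetermined variables $x$,
which lie in a non-empty subset $\bX$ of a Euclidean space, and of a Markov
shock $z\in\bZ=\{1,\ldots,Z\}$. Current prices and choices are collected in
$y\in\bY\subset\Rea^Y$. If tomorrow's shock is $z'$, tomorrow's predetermined
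variables are $T_{z'}(x,y,z)$, for a given transition function
$T:\bX\times\bY\times\bZ\to\bX^Z$. Market clearing and individual optimality
are summarized by an expectations correspondence
$\bH:\bX\times\bY\times\bZ\rightrightarrows(\bX\times\bY)^Z$.

Agents forecast $y$ by a policy $P=(P_1,\ldots,P_Y)$ defined on $\bS$, where
each $P_k(\cdot,z)$ belongs to a given class $\bP_k$ of real functions on
$\bX$.\footnote{We keep the convention of \citet[Section~2.2]{KS2021}: a
forecast may leave $\bY$, in which case it is projected into $\bY$ when it
enters the expectations correspondence.} The temporary equilibria at the state
$(x,z)$ are the elements of
\[
\bN_P(x,z)=\Big\{y\in\bY:\
\big(T_{z'}(x,y,z),P(T_{z'}(x,y,z),z')\big)_{z'\in\bZ}\in\bH(x,y,z)\Big\}.
\]

\begin{definition}
\label{def}
A USJE consists of a policy $P$, a set $\widehat\bS\subset\bS$, and, for each
$z\in\bZ$, points $(x_z^1,y_z^1),\ldots,(x_z^N,y_z^N)$ with $x_z^i\in\bX$ and
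$y_z^i\in\bN_P(x_z^i,z)$, such that the following holds.
\begin{enumerate}
\item For all $z\in\bZ$ and $k=1,\ldots,Y$,
\[
P_k(\cdot,z)\in\arg\min_{f\in\bP_k}\ \max_{i=1,\ldots,N}|y^i_{zk}-f(x_z^i)|.
\]
\item Every $s=(x,z)\in\widehat\bS$ admits a $y(s)\in\bN_P(s)$ with
\[
|y_k(s)-P_k(s)|\le\max_{i=1,\ldots,N}|y^i_{zk}-P_k(x_z^i,z)|,
\qquad k=1,\ldots,Y,
\]
and with $(T_{z'}(x,y(s),z),z')\in\widehat\bS$ for all $z'\in\bZ$.
\end{enumerate}
\end{definition}

A point may be listed more than once, which affects none of the maxima. The
second property has no content if $\widehat\bS$ is empty. We establish it for
$\widehat\bS=\bS$, so that every initial condition is covered.

\subsection{Assumptions}

\begin{assumption}
\label{ass1}
For each $k=1,\ldots,Y$, there is a continuous map $\psi_k:\bX\to\Rea^D$ such
that $\bP_k=\{x\mapsto\beta\cdot\psi_k(x):\ \beta\in\Rea^D\}$.
\end{assumption}

A policy is thus given by coefficients $\alpha=(\alpha_{kz})\in\Rea^{DYZ}$,
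through $P_k(x,z)=\alpha_{kz}\cdot\psi_k(x)$, and we write $\bN_\alpha$ for
$\bN_P$.

\begin{assumption}
\label{ass2}
\mbox{}
\begin{enumerate}
\item The sets $\bX$ and $\bY$ are compact, and
$\{(\alpha,s,y):y\in\bN_\alpha(s)\}$ is closed.
\item There is a compact set $\bA\subset\Rea^{DYZ}$ with the following
property. For every non-empty finite $\widehat\bX\subset\bX$, one can find
$\alpha\in\bA$ and $y(x,z)\in\bN_\alpha(x,z)$, for
$(x,z)\in\widehat\bX\times\bZ$, such that for all $k$ and $z$,
\[
\alpha_{kz}\in\arg\min_{\beta\in\Rea^D}\
\max_{x\in\widehat\bX}|y_k(x,z)-\beta\cdot\psi_k(x)|.
\]
\end{enumerate}
\end{assumption}

\subsection{Existence}

We prove Theorem~1 of \citet{KS2021} in the following explicit form.

\begin{theorem}
\label{thm}
If Assumptions~\ref{ass1} and~\ref{ass2} hold, a USJE exists. It can be chosen
with $\widehat\bS=\bS$, with coefficients in $\bA$, and with $N=Y(D+1)$.
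\end{theorem}

We first show that a lower bound on the approximation error is always
enforced by at most $D+1$ points. We then obtain the equilibrium as a common
point of compact sets, one for each state.

\subsubsection{Uniform approximation on finite sets}

We call $|y_k-\beta\cdot\psi_k(x)|$ the error of $\beta\in\Rea^D$ at the point
$(x,y)$, in coordinate $k$. For a non-empty finite set or list $F$ of points
in $\bX\times\bY$, let
\[
E_k(\beta,F)=\max_{(x,y)\in F}|y_k-\beta\cdot\psi_k(x)|.
\]

\begin{lemma}
\label{lem}
Fix $k$ and $w\in\Rea$. If a non-empty finite set $G\subset\bX\times\bY$
satisfies $E_k(\beta,G)\ge w$ for all $\beta\in\Rea^D$, then so does a
non-empty subset of $G$ with at most $D+1$ points.
\end{lemma}

\begin{proof}
Let $F=\{p_1,\ldots,p_m\}$ be a smallest non-empty subset with this property,
and suppose that $m>D+1$. By minimality, for each $i$ there is a $\beta_i$
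whose error is below $w$ at every $p_j$ with $j\ne i$. The $m$ vectors
$(1,\beta_i)\in\Rea^{D+1}$ are linearly dependent, so $\sum_i\lambda_i=0$ and
$\sum_i\lambda_i\beta_i=0$ for some $\lambda\ne0$. Scale $\lambda$ so that its
positive entries add up to one. Then both sums in
\[
\beta:=\sum_{i:\,\lambda_i>0}\lambda_i\beta_i
      =\sum_{i:\,\lambda_i<0}|\lambda_i|\beta_i
\]
are convex combinations. Any index $j$ is absent from at least one of them.
Every $\beta_i$ in that sum has an error below $w$ at $p_j$, and hence, by the
triangle inequality, so does $\beta$. Thus $E_k(\beta,F)<w$, a contradiction.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm}}

Let $N=Y(D+1)$. A \emph{candidate} $(\alpha,F)$ consists of coefficients
$\alpha\in\bA$ and, for each $z\in\bZ$, a list
$F_z=((x_z^i,y_z^i))_{i=1}^N$ of points in $\bX\times\bY$. The candidates form
the compact set $\Omega=\bA\times(\bX\times\bY)^{NZ}$. For a state $s=(x,z)$,
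let $\bC(s)$ be the set of candidates for which some $y\in\bY$ satisfies
\begin{align}
&y\in\bN_\alpha(x,z)\quad\text{and}\quad y_z^i\in\bN_\alpha(x_z^i,z)
&&\text{for all } i, \label{temp}\\
&E_k\big(\alpha_{kz},F_z\cup\{(x,y)\}\big)\le E_k(\beta,F_z)
&&\text{for all } k \text{ and all }\beta\in\Rea^D. \label{ineq}
\end{align}

\emph{A candidate that lies in every $\bC(s)$ is a USJE with
$\widehat\bS=\bS$.} By \eqref{temp}, all points involved are temporary
equilibria. Dropping $(x,y)$ from the left side of \eqref{ineq} gives
property~1 of Definition~\ref{def}. Setting $\beta=\alpha_{kz}$ gives the
inequality in property~2, with $y(s)=y$. Successor states lie in $\bS$ because
$T$ maps into $\bX^Z$.

\emph{Each $\bC(s)$ is compact.} Condition \eqref{temp} is closed in
$(\alpha,F,y)$ by part~1 of Assumption~\ref{ass2}, and \eqref{ineq} is a family
of weak inequalities between continuous functions of $(\alpha,F,y)$. So
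$\bC(s)$ is the projection of a closed subset of the compact set
$\Omega\times\bY$.

\emph{Any finitely many $\bC(s)$ meet.} The states in question lie in
$\widehat\bX\times\bZ$ for some non-empty finite $\widehat\bX\subset\bX$. Take
$\alpha$ and $y(\cdot)$ from part~2 of Assumption~\ref{ass2}, and put
$G_z=\{(x,y(x,z)):x\in\widehat\bX\}$, so that
$E_k(\alpha_{kz},G_z)\le E_k(\beta,G_z)$ for all $k$, $z$, and $\beta$. For each
$z$, apply Lemma~\ref{lem} to $G_z$ once for each $k$, with
$w=E_k(\alpha_{kz},G_z)$. Collect the resulting $Y$ subsets in one list $F_z$,
repeating points if needed to reach length $N$. Then, for every
$(x,z)\in\widehat\bX\times\bZ$ and all $k$ and $\beta$,
\[
E_k\big(\alpha_{kz},F_z\cup\{(x,y(x,z))\}\big)
\le E_k(\alpha_{kz},G_z)\le E_k(\beta,F_z).
\]
The first inequality holds because all points on the left belong to $G_z$,
which also gives \eqref{temp}. The second holds because $F_z$ contains the
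subset chosen for $k$. Hence $(\alpha,F)\in\bC(s)$ for all
$s\in\widehat\bX\times\bZ$.

Closed subsets of the compact set $\Omega$ have a common point whenever any
finitely many of them do. Therefore $\bigcap_{s\in\bS}\bC(s)\ne\emptyset$.
\qed

\section{Conclusion}
\label{sec:concl}

Under the assumptions of \citet{KS2021}, the existence of a USJE comes down to
one linear dependence and the finite intersection property.

The proof uses only two facts about the forecasting error: it is continuous in
$(\beta,x,y)$, and at each point $(x,y)$ the coefficients with an error below
$w$ form a convex set. Both remain true for forecasts of the form
$g_k(\beta\cdot\psi_k(x))$ with $g_k:\Rea\to\Rea$ continuous and monotone (see
\citealp{PS2020}, for uniform approximation by such quasiaffine families).
Theorem~\ref{thm} therefore holds for these classes as well, provided that
Assumption~\ref{ass2} is imposed on them, even though the error need no longer
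be convex in $\beta$. In particular, if $\bY$ is a product of intervals and
$g_k$ truncates to the $k$-th interval, the equilibrium forecasts take their
values in $\bY$, and no separate projection is needed.

\end{document}
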